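\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
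\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Diagonal coinvariants of $B_n$]{Isotypic components of the Hyperoctahedral group Diagonal Coinvariant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which isotypic components of the diagonal coinvariant space of the hyperoctahedral group $B_n$ have the size predicted by the formula $(2n+1)^n$. They are those indexed by the pairs of partitions $(\la,\mu)$ with $\mu_1\leq 3$. We also decompose the whole space for $n\leq 6$, and we describe for all $n$ the component indexed by $(\emptyset,(n))$, whose dimension grows like $e^{\pi\sqrt{n/3}}$.
\end{abstract}
\maketitle
{\parskip=0pt\footnotesize \tableofcontents}
\parskip=8pt

\section{Introduction.}

Our aim is to locate the part of the diagonal coinvariant space of $B_n$ that the formula $(2n+1)^n$ fails to account for. This space is a quotient of the tensor square of the ordinary coinvariant space, and it was one of the motivations of Bergeron and Biagioli \cite{BB} for studying that tensor square. Gordon \cite{gordon} proved that it has a natural quotient of dimension $(2n+1)^n$. However, computations of Haiman \cite{haiman1} had already shown that its own dimension is $9^4+1$ for $B_4$, and $11^5+33$ for $B_5$.

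Our main result (Theorem \ref{main}) holds for all $n$: \emph{the irreducible representation indexed by $(\la,\mu)$ has the same multiplicity in the diagonal coinvariant space as in Gordon's quotient if and only if $\mu_1\leq 3$.} The method also gives the complete decomposition for $n\leq 6$ (Theorem \ref{small}). This explains Haiman's two numbers, and yields the new value $13^6+1110$ for $B_6$. Finally, we express the multiplicity of $(\emptyset,(n))$ through the Jordan form of an explicit operator on partitions (Theorem \ref{chi}), and deduce that it admits no formula of the usual binomial kind. We do not obtain the total dimension for $n\geq 7$.

We begin by fixing notation and recalling what is known. We then restate a theorem of Boixeda Alvarez and Losev in terms of ``splines'', and compute the splines that do not come from polynomials. Restricting splines to lines leads to the main theorem. The last two sections deal with the component $(\emptyset,(n))$ and with small ranks.

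\section{Diagonal coinvariants of the Hyperoctahedral group}\label{background}

Let $R:=\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and write $z_i=(x_i,y_i)$. The group $B_n$ acts \emph{diagonally} on $R$, by permuting the $z_i$'s and changing their signs. This action commutes with that of $GL_2$. We have $R=A^{\otimes n}$, where $A:=\CC[x,y]$ is the polynomial ring in $z=(x,y)$. Denote $A_k$ the degree $k$ component of $A$, and set
\[
A(k):=A_k\oplus A_{k+2}\oplus A_{k+4}\oplus\cdots,\qquad A_{\geq 2}:=A(2)\oplus A(3).
\]
Given a $B_n$-module $\cV$ and $\eps\in\{0,1\}^n$, the part $\cV_\eps$ of \emph{parity} $\eps$ is the subspace on which the $i^{\rm th}$ sign change acts as $(-1)^{\eps_i}$, for each $i$. For instance $R_\eps=A(\eps_1)\otimes\cdots\otimes A(\eps_n)$.

The ring $R^{B_n}$ is generated by the polarized power sums
\[
p_a:=a(z_1)+\cdots+a(z_n),\qquad a\in A(2),
\]
and those of degree at most $2n$ suffice (see \cite{hunziker}). If $\cI$ is the ideal of $R$ that they generate, the \emph{diagonal coinvariant space} is
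\[
\cD:=R/\cI .
\]
Using only the $p_a$'s for which $a$ is a power of $x$ or of $y$, one gets instead the tensor square of \cite{BB}.

The irreducible representations $\cV^{\la,\mu}$ of $B_n$ are indexed by pairs of partitions with $|\la|+|\mu|=n$. We write $\cV_{\la,\mu}:=\Hom_{B_n}(\cV^{\la,\mu},\cV)$ for the corresponding \emph{multiplicity space} of a module $\cV$. The indexing is that of \cite{BB}: if $U=U^0\oplus U^1$, and sign changes act as $-1$ on $U^1$, then
\begin{equation}\label{schurweyl}
(U^{\otimes n})_{\la,\mu}=\Sch_\la U^0\otimes \Sch_\mu U^1,
\end{equation}
where $\Sch_\la$ is the Schur functor. Thus $((n),\emptyset)$ is the trivial representation, and $(\emptyset,1^n)$ is the determinant. An important role is played by the linear character
\[
\chi_n:=\cV^{\emptyset,(n)},
\]
which is trivial on $S_n$ and equals $-1$ on each sign change.

For the symmetric group, Haiman \cite{haiman2} proved that the diagonal coinvariant space is the sign twist of the permutation module of parking functions. The analogous module for $B_n$ is
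\[
\cG:=\det\otimes\,\CC\big[(\ZZ/(2n+1))^n\big],
\]
and Gordon's theorem \cite{gordon} provides a surjection of $\cD$ onto $\cG$. By (\ref{schurweyl}),
\begin{equation}\label{gordonmult}
\dim\cG_{\la,\mu}=s_{\la'}(1^n)\,s_{\mu'}(1^{n+1}),
\end{equation}
where $s_{\la'}(1^n)$ is the Schur function of the conjugate of $\la$, evaluated at $n$ ones.

For general $n$, little is known about the kernel of this surjection. Ajila and Griffeth \cite{AG} used further representations of Cherednik algebras to show that it contains $\chi_n$ for all $n\geq 4$, with multiplicity at least about $n^2/4$. They leave the other irreducible representations open. Upper bounds in a related problem, for large powers of the ideal generated by alternating polynomials, were recently obtained by Oblomkov \cite{oblomkov}.

\section{Splines}\label{splines}

Consider the two $R$-modules
\begin{align*}
\cL&:=\{F\in R^n\ |\ F_i\in(x_i,y_i),\ \ F_i=\pm F_j\ \text{ when }\ z_i=\pm z_j\},\\
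\cS&:=\{F\in R^n\ |\ F_i\in(x_i,y_i)^2,\ \ F_i=F_j\ \text{ when }\ z_i=\pm z_j\}.
\end{align*}
The first is the analog, in two sets of variables, of the module of logarithmic vector fields of the reflection arrangement. The elements of the second will be called \emph{splines}. The group $B_n$ acts on $\cS$, and the \emph{trace}
\[
\tr(F):=F_1+\cdots+F_n
\]
is equivariant. Both modules split according to parity. Setting $k=1$ for $\cL$ and $k=2$ for $\cS$, the part of parity $\eps$ consists of the $F$'s such that
\begin{equation}\label{sector}
F_i\in A(\eps_1)\otimes\cdots\otimes A(\eps_i+k)\otimes\cdots\otimes A(\eps_n),\qquad F_i=F_j\ \text{ when }\ z_i=z_j .
\end{equation}
The conditions at $z_i=-z_j$ are then automatic.

We say that $F$ is \emph{polynomial} if $F_i=f(z_i)$ for all $i$, for some $f\in R\otimes A(k)$. The traces of polynomial splines are exactly the elements of $\cI$. In one set of variables every logarithmic vector field is polynomial, by a theorem of Saito \cite{saito}. As we will see, the kernel of Gordon's surjection comes from the failure of this in two sets of variables. Define the ideal
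\[
\cJ:=\Big\{\sum_{i=1}^n (x_iF_i+y_iF_i')\ \Big|\ F,F'\in\cL\Big\}.
\]
The following restatement of \cite[Theorem 1.2]{BL} is the only deep result that we use.

\begin{prop}\label{BLprop}
The $B_n$-modules $R/\cJ$ and $\cG$ are isomorphic.
\end{prop}

\begin{proof}
Let $V=\CC^{2n}$ and $H=R\rtimes B_n$. Boixeda Alvarez and Losev construct a partial resolution $X\to V/B_n$, and a vector bundle $\cP$ on its smooth locus. This bundle carries a right action of $H$, its invariant part is $\cO$, and its module of sections is $R$. Its alternating part $\cP^\pm$ is a line bundle, and they set
\[
\cB:=\Gamma(\cP^*\otimes\cP^{\pm}\otimes\cP).
\]
Let $H$ act on $\cB$ through the last factor, and let $\CC$ be the trivial $H$-module supported at the origin. The case $d=1$ of their theorem says that $\cB\otimes_H\CC$, with $B_n$ acting through $\cP^*$, is the permutation module $\CC[(\ZZ/(2n+1))^n]$.

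Let $V^\circ\subseteq V$ be the set of points fixed by at most one reflection, so that $V^\circ/B_n$ has transversal singularities of type $A_1$. Its inverse image $X^\circ$ in $X$ is its minimal resolution, and has a complement of codimension at least $2$. On each transversal slice, $\cP$ is a sum of copies of $\cO$ and $\cO(1)$. (See \cite[Section 2.1 and the proof of Lemma 2.5]{BL}.) Hence sections can be computed on $X^\circ$. There $\cP$ is generated by its sections, so it is the quotient of $R\otimes_{R^{B_n}}\cO$ by its torsion. In other words $\cP=\pi_*\cO_{\widetilde V}$, where $\widetilde V$ is the blow up of $V^\circ$ along the fixed spaces $V^s$ of the reflections $s$, and $\pi:\widetilde V\to\widetilde V/B_n=X^\circ$ is the quotient map.

Near the exceptional divisor over $V^s$, the map $\pi$ is locally $t\mapsto t^2$, with $t$ an equation of that divisor. Thus multiplication followed by antisymmetrization is a perfect pairing $\cP\otimes\cP\to\cP^\pm$, and we get $\cB\simeq\det\otimes\,\Gamma(\cP\otimes\cP)$.

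Now $\cB\otimes_H\CC$ is the cokernel of the multiplication map
\[
(\cB\otimes V^*)^{B_n}\longrightarrow\cB^{B_n}=\det\otimes R,
\]
with invariants taken for the right action. The space $V^*$ is the sum of two copies of the reflection representation $\hh=\CC^n$, spanned respectively by the $x_i$'s and the $y_i$'s. Up to the twist by $\det$, the projection formula identifies $(\cB\otimes\hh)^{B_n}$ with the sections of $\pi^*((\cP\otimes\hh)^{B_n})$. This is a subsheaf of $\cO_{\widetilde V}\otimes\hh$. Near the divisor over $V^s$ it is generated by $\hh^s$ and $t\,\alpha_s$, where $\alpha_s$ is the root of $s$. Its sections are therefore the $F\in R^n$ such that $\langle\alpha_s,F\rangle$ vanishes on $V^s$ for all $s$, that is, the elements of $\cL$. The two multiplication maps send $F$ to $\sum x_iF_i$ and to $\sum y_iF_i$. Hence $\cB\otimes_H\CC\simeq\det\otimes R/\cJ$.
\end{proof}

\section{Splines modulo polynomials}\label{cohomology}

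We now compute the quotient $\cT$ of $\cS$ by the polynomial splines. Let $\Sigma$ be the minimal resolution of $\CC^2/\pm1$. It is the total space of the line bundle $\cO_{\PP^1}(-2)$, and we denote $\cO(k)$ the pullback of $\cO_{\PP^1}(k)$ to $\Sigma$.

Concretely, $\Sigma$ is covered by two affine planes $U$ and $U'$. The sections of $\cO(k)$ on $U\cap U'$ are spanned by the Laurent monomials $x^ay^b$ with $a+b\in k+2\NN$. Those with $b\geq0$ are regular on $U$, and those with $a\geq0$ are regular on $U'$. It follows that $H^2$ vanishes for all quasi-coherent sheaves, and that $H^0(\cO(k))=A(k)$ for $k\geq0$. Moreover
\[
\Theta_j:=H^1(\Sigma,\cO(2-j))
\]
has as a basis the monomials $x^{-a}y^{-b}$, with $a,b\geq1$ and $a+b\in\{j-2,j-4,\ldots\}$. In particular,
\begin{equation}\label{threshold}
\Theta_j=0\quad\Longleftrightarrow\quad j\leq3 .
\end{equation}

Write sections of $A\otimes\cO$ as functions of two points, $z'=(x',y')$ for the factor $A$, and $z$ for the factor $\cO$. The substitution $z'=z$ gives a surjection
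\begin{equation}\label{twoterm}
A\otimes\cO\longrightarrow\cO\oplus\cO(1),
\end{equation}
whose kernel we denote $\cM$. It is already surjective on $(A_0\oplus A_1)\otimes\cO$, where its kernel is the copy of $\cO(-1)$ formed by the multiples of
\[
\ell:=xy'-yx'.
\]
For $g\in A_k$, with $k\geq2$, we get a section of $\cM$ by setting
\[
\sigma(g):=\begin{cases}
g(z')-g(z)&\text{if $k$ is even},\\
g(z')-\frac1k\big(x'\,\partial_xg(z)+y'\,\partial_yg(z)\big)&\text{if $k$ is odd}.
\end{cases}
\]
This gives an $SL_2$-equivariant splitting
\begin{equation}\label{split}
\cM=\cO(-1)\,\ell\ \oplus\ \sigma(A_{\geq2})\otimes\cO .
\end{equation}
The group $B_n$ acts on $\cM^{\otimes n}$, with sign changes acting through the parity in $z'$. The ring $A(0)^{\otimes n}$ acts by multiplication in the variables $z'$. In the $i^{\rm th}$ factor, we write $z_i$ for $z'$.

\begin{prop}\label{Tprop}
There is an isomorphism $\cT\simeq H^1(\Sigma,\cM^{\otimes n}(2))$, which commutes with $B_n$, $SL_2$ and $A(0)^{\otimes n}$. Hence, as a representation of $B_n\times SL_2$,
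\begin{equation}\label{Tformula}
\cT\simeq\bigoplus_{j=4}^n\ \Theta_j\otimes\Ind_{B_j\times B_{n-j}}^{B_n}\Big(\chi_j\boxtimes A_{\geq2}^{\otimes(n-j)}\Big).
\end{equation}
Moreover, $\tr(\cS)=\cJ$.
\end{prop}

\begin{proof}
The $n^{\rm th}$ tensor power of the two-term complex (\ref{twoterm}) is a resolution of $\cM^{\otimes n}$. (It is akin to Scala's complex for tautological bundles \cite{scala}.) Twist it by $\cO(k)$, for $k=1$ or $2$. All its terms are then sums of line bundles of nonnegative degree, so their global sections compute the cohomology of $\cM^{\otimes n}(k)$. In parity $\eps$, the complex of global sections starts with
\[
R_\eps\otimes A(k)\longrightarrow\bigoplus_i\ A(\eps_i+k)\otimes\bigotimes_{l\neq i}A(\eps_l)
\longrightarrow\bigoplus_{i<j}\ A(\eps_i+\eps_j+k)\otimes\bigotimes_{l\neq i,j}A(\eps_l).
\]
The first map sends $f$ to $(f(z_i))_i$. Up to signs, the second sends $F$ to the restrictions of the $F_i-F_j$ to $z_i=z_j$. By (\ref{sector}), $H^1(\cM^{\otimes n}(k))$ is thus the quotient of $\cL$ (for $k=1$), or of $\cS$ (for $k=2$), by its polynomial elements. Formula (\ref{Tformula}) follows from (\ref{split}) and (\ref{threshold}).

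For the last assertion, consider the map $\cL\oplus\cL\to\cS$ that sends $(F,F')$ to $(x_iF_i+y_iF'_i)_i$. It is induced by the surjection $(x,y):\cO(1)^2\to\cO(2)$. It is onto on polynomial elements, since $xA(1)+yA(1)=A(2)$. It is also onto on $H^1$, since $H^2$ vanishes. Hence it is onto.
\end{proof}

In particular $\cI\subseteq\cJ$. We call
\[
\cK:=\cJ/\cI
\]
the \emph{excess}. By Propositions \ref{BLprop} and \ref{Tprop}, we have $\cD\simeq\cG\oplus\cK$ as $B_n$-modules, and the trace induces a surjection $\cT\to\cK$.

The elements of (\ref{Tformula}) are easy to write down. Choose a $j$-subset $L$ of $[n]:=\{1,\ldots,n\}$, a monomial $\theta\in\Theta_j$, and a product $g=\prod_{l\notin L}g_l(z_l)$ of homogeneous elements of $A_{\geq2}$. Split the Laurent polynomial
\begin{equation}\label{cocycle}
\theta\ \prod_{l\in L}(xy_l-yx_l)\ \prod_{l\notin L}\sigma(g_l)=P(z)+P'(z),
\end{equation}
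with $P$ containing the nonnegative powers of $y$, and $P'$ the negative ones. Then $P$ is regular on $U$, and $P'$ is regular on $U'$. The left hand side vanishes at each $z=z_i$. By the \v{C}ech description of the connecting map, the corresponding spline is
\[
F_i=P(z_i)=-P'(z_i).
\]
We denote $[\theta,L,g]$ the class of its trace in $\cK$, and extend this notation linearly in $\theta$ and $g$.

For example, with $n=4$ and $\theta=x^{-1}y^{-1}$, we get $P'=x^3y^{-1}\,y_1y_2y_3y_4$. The trace is, up to sign,
\[
x_1^3y_2y_3y_4+y_1x_2^3y_3y_4+y_1y_2x_3^3y_4+y_1y_2y_3x_4^3 .
\]
This is an invariant of the Weyl group $D_4$, one of the generalized polarizations of Wallach \cite{wallach}.

\section{Restriction of splines to lines}\label{lines}

To show that elements of $\cT$ survive in $\cK$, we constrain each $z_i$ to a line through the origin. Use the coordinates $s=y/x$ and $u=x^2$ on $U$, and likewise $s_i=y_i/x_i$ and $u_i=x_i^2$. Any $f\in R_\eps$ can be written as
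\[
f=x_1^{\eps_1}\cdots x_n^{\eps_n}\,f^\circ,\qquad\text{with}\quad f^\circ\in\CC[s_1,\ldots,s_n,u_1,\ldots,u_n].
\]
We use the same notation for polynomials in only some of the $z_i$'s.

Fix a partition of $[n]$ into $j\geq4$ nonempty \emph{blocks} $K_1,\ldots,K_j$, and distinct numbers $\alpha_1,\ldots,\alpha_j$. Denote $\overline f\in\CC[u_1,\ldots,u_n]$ the result of setting $s_i=\alpha_c$ in $f^\circ$, for all $c$ and all $i\in K_c$. Let $I$ be the ideal generated by the regular sequence of power sums
\begin{equation}\label{regular}
\sum_{i\in K_c}u_i^k,\qquad 1\leq c\leq j,\quad 1\leq k\leq|K_c| .
\end{equation}
Thus $C:=\CC[u_1,\ldots,u_n]/I$ is the tensor product of the ordinary coinvariant spaces of the symmetric groups of the blocks. Finally, set
\[
\theta_b:=x^{b+2-j}y^{-b}\in\Theta_j,\qquad 1\leq b\leq j-3 .
\]

\begin{lem}\label{evaluation}
For each parity $\eps$ and each $1\leq b\leq j-3$, there is a linear map $\Lambda_b:\cK_\eps\to C$ with the following properties. It commutes with the permutations that preserve $\eps$ and each block. On the elements $[\theta_{b'},L,g]$ of parity $\eps$, with $|L|=j$, it is given by
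\[
\Lambda_b[\theta_{b'},L,g]=\begin{cases}
(-1)^j\,\overline g&\text{if $b'=b$ and $L$ meets every block},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $F\in\cS_\eps$. By (\ref{sector}), $\phi_i:=\overline{F_i}/u_i$ is a polynomial, and $\phi_i-\phi_l$ is divisible by $u_i-u_l$ whenever $i$ and $l$ lie in the same block. By Newton interpolation, there is a unique polynomial $\Phi_c(u)$ of degree less than $|K_c|$, with coefficients in $\CC[u_1,\ldots,u_n]$, such that $\Phi_c(u_i)=\phi_i$ for all $i\in K_c$. With $\Pi(s):=\prod_c(s-\alpha_c)$, we define
\[
\Lambda_b(F):=\sum_{c=1}^j\frac{\alpha_c^{\,b-1}}{\Pi'(\alpha_c)}\,\Phi_c(0)\quad\in C .
\]
This is clearly equivariant. To see that it is defined on $\cK_\eps$, we must check that it kills both the splines of trace zero and the polynomial splines.

If $\tr(F)=0$, then $\sum_c\sum_{i\in K_c}u_i\Phi_c(u_i)=0$. This is a linear relation among the power sums (\ref{regular}), whose coefficients are those of the $\Phi_c$'s. Since the sequence is regular, all these coefficients lie in $I$. Hence $\Lambda_b(F)=0$.

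Next, suppose that $F_i^\circ=u_i\,\phi(s_i,u_i)$ for all $i$, where $\phi(s,u)$ is a polynomial with coefficients in $\CC[s_1,\ldots,s_n,u_1,\ldots,u_n]$. Let $\overline\phi$ be obtained by specializing the $s_i$'s in these coefficients. Then $\Phi_c(u)$ is the remainder of $\overline\phi(\alpha_c,u)$ modulo $\prod_{i\in K_c}(u-u_i)$, and this product equals $u^{|K_c|}$ modulo $I$. Thus $\Phi_c(0)=\overline\phi(\alpha_c,0)$ in $C$. By the residue formula,
\begin{equation}\label{residue}
\Lambda_b(F)=\text{the coefficient of $s^{-1}$ in the expansion at $\infty$ of }\ \frac{s^{b-1}\,\overline\phi(s,0)}{\Pi(s)} .
\end{equation}
For a polynomial spline, $\phi(s,0)$ only involves the part of $A(2)$ of degree $2$, so it has degree at most $2$ in $s$. The numerator in (\ref{residue}) then has degree at most $j-2$, and $\Lambda_b(F)=0$.

Formula (\ref{residue}) also applies to the spline given by (\ref{cocycle}), with $P=x_1^{\eps_1}\cdots x_n^{\eps_n}\,u\,\phi(s,u)$. We have $xy_l-yx_l=x\,x_l\,(s_l-s)$, and $\sigma(g_l)$ reduces to $g_l(z_l)$ at $u=0$. Therefore
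\[
\phi(s,0)=\Big[s^{-b'}\prod_{l\in L}(s_l-s)\Big]_+\ g^\circ,
\]
where $[\ \ ]_+$ keeps the nonnegative powers of $s$. Observe that $g^\circ$ is divisible by $u_l$ for all $l\notin L$. If $L$ misses a block $K_c$, then $\overline g$ is a multiple of $\prod_{l\in K_c}u_l\in I$, and we get $0$. Otherwise $L$ meets each block exactly once, and the product over $L$ specializes to $(-1)^j\Pi(s)$. The fraction in (\ref{residue}) is then $(-1)^j\,\overline g\,\big(s^{b-b'-1}+O(s^{-2})\big)$, which gives the result.
\end{proof}

\section{The isotypic components of $\cD$}\label{isotypic}

Fill the diagrams of $\la$ and $\mu$ with the numbers $1,\ldots,n$, and let $\eps_i=1$ exactly when $i$ lies in $\mu$. Denote $\mathsf b$ the signed sum of the permutations that preserve each column of the two diagrams. Recall that, for any $B_n$-module $\cV$,
\begin{equation}\label{young}
\dim\cV_{\la,\mu}=\dim\,\{\mathsf b\,v\ |\ v\in\cV_\eps\ \text{is fixed by the permutations preserving each row}\},
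\end{equation}
since the space on the right is the image of a Young symmetrizer. We can now prove our main result.

\begin{thm}\label{main}
Let $|\la|+|\mu|=n$. If $\mu_1\leq3$, the multiplicity of $\cV^{\la,\mu}$ in the diagonal coinvariant space of $B_n$ is
\[
\dim\cD_{\la,\mu}=s_{\la'}(1^n)\,s_{\mu'}(1^{n+1}).
\]
If $\mu_1\geq4$, it exceeds this number by at least $\mu_1-3$. Thus Gordon's surjection is bijective on the isotypic component of $\cV^{\la,\mu}$ if and only if $\mu_1\leq3$.
\end{thm}

\begin{proof}
In view of (\ref{gordonmult}), this is a statement about $\dim\cK_{\la,\mu}$. By Pieri's rule, every constituent $\cV^{\la,\mu}$ of the $j^{\rm th}$ summand of (\ref{Tformula}) has $\mu_1\geq j\geq4$. Since $\cK$ is a quotient of $\cT$, we get $\cK_{\la,\mu}=0$ when $\mu_1\leq3$.

Suppose now that $j:=\mu_1\geq4$, and let $L=\{t_1,\ldots,t_j\}$ be the first row of $\mu$, read from left to right. Take $g=\prod_{l\notin L}x_l^{e_l}$, where $e_l=2r-1$ if $l$ lies in row $r$ of $\mu$, and $e_l=2r$ if $l$ lies in row $r$ of $\la$. By (\ref{young}), it suffices to show that the $j-3$ elements
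\[
v_b:=\mathsf b\,[\theta_b,L,g]
\]
are linearly independent. We apply Lemma \ref{evaluation}. The blocks are the singletons $\{t_2\},\ldots,\{t_j\}$, and the set $K$ of all the other indices. As $\Lambda_b(v_{b'})=0$ for $b'\neq b$, we need only check that $\Lambda_b(v_b)\neq0$.

The terms of $\mathsf b$ that contribute are those that fix $t_2,\ldots,t_j$. Cut $K$ into pieces, by intersecting it with the columns of the two diagrams, and let $\Delta$ be the product of the Vandermonde determinants of these pieces, in the variables $u_l$. The first column of $\mu$ carries the exponents $0,1,2,\ldots$ of $u$, and every other piece carries the exponents $1,2,3,\ldots$ It follows that
\[
\Lambda_b(v_b)=\pm\,\Delta\,f,
\]
where $f$ is the product of the $u_l$'s, for $l\in K$ outside the first column of $\mu$.

Here $C$ is the coinvariant space of the symmetric group of $K$. Suppose that $\Delta f=\sum_kh_k\,\big(\sum_{l\in K}u_l^k\big)$, with $k\geq1$. Since $f$ is symmetric in each piece, we can antisymmetrize this identity with respect to the pieces, and then divide it by $\Delta$. This shows that $f=0$ in $C$. But $f$ is a squarefree monomial that omits $u_{t_1}$, so it belongs to an Artin basis of $C$. This contradiction finishes the proof.
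\end{proof}

\section{The $\chi_n$-component of $\cD$}\label{chisection}

We now consider the opposite end of the range of $\mu_1$, and study
\[
a_n:=\dim\cD_{\emptyset,(n)} .
\]
The corresponding multiplicity in $\cG$ is $n+1$. We view the dual of a symmetric power as a space of functions on formal curves. This idea is due to Etingof and Schedler, who used it for Poisson traces (see \cite{ES1} and the appendix of \cite{ES2}).

Consider the ring $\CC[c_1,c_2,\ldots]$, with $c_k$ of \emph{weight} $k$, and the derivation $\delta$ such that
\[
\delta(c_k)=(k+1)\sum_{i=1}^{k-1}c_i\,c_{k-i}.
\]
Monomials of weight $d$ correspond to partitions of $d$, and $\delta$ cuts a part in two. Hence the weight $d$ component has a basis made of Jordan strings
\[
v,\ \delta v,\ \ldots,\ \delta^{q-p}v,\qquad\text{with}\quad\delta^{q-p+1}v=0,
\]
in which $v$ is a combination of monomials with $p$ factors. We say that such a string has \emph{type} $[p,q]$, and we denote $J_d$ the multiset of types in weight $d$.

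\begin{thm}\label{chi}
For all $n\geq1$,
\begin{equation}\label{chiformula}
a_n=\sum_{d\geq0}\ \sum_{[p,q]\in J_d}(q-p+1)\,\max(0,\ n+1-2d-p-q).
\end{equation}
\end{thm}

\begin{proof}
The $\chi_n$-component of $R$ is the space of symmetric tensors in $A(1)^{\otimes n}$. Evaluation at $f^{\otimes n}$ identifies its graded dual with the degree $n$ polynomial functions of the coefficients of an odd power series $f(x,y)$. Now $p_a\,f^{\otimes n}$ is the derivative of $((1+ta)f)^{\otimes n}$ at $t=0$. Hence the dual of $\cD_{\emptyset,(n)}$ consists of those functions that are invariant under multiplication of $f$ by even power series $h$ with constant term $1$. In each degree, only finitely many coefficients of $f$ are involved.

The series without linear part form a subspace of codimension $2$, so removing them does not change the functions. The remaining series are fibered over $\PP^1$, by the line spanned by their linear part. This fibration is $SL_2$-equivariant, and is unaffected by the $h$'s. By Weierstrass preparation, a series in the fiber over $\CC y$ can be uniquely written as
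\[
f=\beta\,h\cdot(y-\varphi(x)),\qquad\varphi(x)=c_1x^3+c_2x^5+\cdots,
\]
with $\beta\neq0$, and this is an isomorphism of varieties on each truncation. We conclude that our invariant functions are the sections of the homogeneous bundle on $\PP^1$ whose fiber is $\beta^n\,\CC[c_1,c_2,\ldots]$.

It remains to describe this fiber as a module over the stabilizer of $\CC y$. For the diagonal torus, $\beta$ is the character of $\cO(1)$. Since $-\beta c_k$ is the coefficient of $x^{2k+1}$ when $h=1$, the variable $c_k$ has the character of $\cO(-2k-2)$. A monomial of weight $d$ with $l$ factors thus has the character of $\cO(-2d-2l)$. The unipotent substitution $x\mapsto x+ty$ replaces our curve by $y=\varphi(x+ty)$. To first order, this changes $\varphi$ into $\varphi+t\,\varphi\varphi'$. Taking the coefficient of $x^{2k+1}$, we recognize the derivation $\delta$.

A string of type $[p,q]$ therefore spans a submodule, isomorphic to the restriction of the $SL_2$-module $A_{q-p}$ twisted by a character. It gives the direct summand $A_{q-p}\otimes\cO(n-2d-p-q)$ of our bundle. Counting sections, we get (\ref{chiformula}).
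\end{proof}

For $d\geq1$, the type $[1,d]$ occurs in $J_d$, because $\delta^{d-1}c_d$ is a positive multiple of $c_1^d$. All other types have $p\geq2$. Counting partitions, we find that
\[
J_0=\{[0,0]\},\quad J_1=\{[1,1]\},\quad J_2=\{[1,2]\},\quad J_3=\{[1,3]\},\quad J_4=\{[1,4],[2,2]\},
\]
and that the weights $d\geq5$ do not contribute when $n\leq13$. This gives the following values.
\[
\begin{array}{c|ccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13\\ \hline
a_n&4&6&8&10&14&18&22&29&36&44&56
\end{array}
\]
The lower bounds of \cite{AG} are thus sharp for $n=4,5,6,7$ and $9$. They are far from sharp for large $n$, as the next result shows.

\begin{cor}\label{growth}
We have $\log a_n=\pi\sqrt{n/3}+O(\log n)$. In particular, the sequence $a_n$ satisfies no linear recurrence with polynomial coefficients. The same estimate holds for the minimal number of generators of the ring $R^{D_n}$ of diagonal invariants of the Weyl group of type $D_n$.
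\end{cor}

\begin{proof}
Let $p(d)$ be the number of partitions of $d$, so that $\log p(d)=\pi\sqrt{2d/3}+O(\log d)$. From (\ref{chiformula}) we get $a_n\leq(n+1)\sum_{d\leq n/2}p(d)$. In the other direction, keep a single value of $d$ and drop the maximum. We obtain
\[
a_n\geq\sum_{\nu\vdash d}\big(n+1-2d-2\,l(\nu)\big),
\]
where $l(\nu)$ is the number of parts of $\nu$. The mean of $l(\nu)$ is $O(\sqrt d\,\log d)$, by \cite{KL}. Thus $a_n\geq p(d)$ for $d=\lfloor n/2-\kappa\sqrt n\,\log n\rfloor$, if the constant $\kappa$ is large enough. This proves the estimate.

The series $\sum a_nt^n$ has integer coefficients and radius of convergence $1$. A recurrence would leave it with finitely many singularities. It would then be rational by the P\'olya--Carlson theorem \cite{carlson}, and $a_n$ would grow at most polynomially.

Finally, $R^{D_n}$ is the sum of $R^{B_n}$ and of the $\chi_n$-component of $R$. Its indecomposables of type $\chi_n$ form $\cD_{\emptyset,(n)}$. The others are spanned by the $p_a$'s of degree at most $2n$. The minimal number of generators thus lies between $a_n$ and $a_n+n(n+2)$.
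\end{proof}

Explicit generating sets for $R^{D_n}$ were given by Wallach \cite{wallach} and Hunziker \cite{hunziker}. What the corollary adds to their work is the lower bound.

\section{The groups $B_4$, $B_5$ and $B_6$}\label{smallsection}

Since the $p_a$'s act as zero on $\cK$, the excess is a quotient of $\cT/\sum_ap_a\cT$. Together with Lemma \ref{evaluation}, this determines it in small ranks. We need the following computation with two points.

\begin{lem}\label{twopoints}
Let $k,l\geq1$. Modulo the multiples of the $a(z_1)+a(z_2)$, with $a\in A(2)$, the space $A(k)\otimes A(l)$ is spanned by $A_k\otimes A_l$ together with at most one copy of $A_{k+l+2}$. The latter has highest weight vector $x_1^kx_2^l(x_1^2-x_2^2)$. In particular, the quotient has dimension at most $(k+2)(l+2)$.
\end{lem}

\begin{proof}
In the quotient, $a(z_2)$ acts as $-a(z_1)$. Applying this to $a$, to $a'$ and to $aa'$, we see that $A(4)=A(2)^2$ acts as zero. Hence only the degrees $k+l$ and $k+l+2$ remain. The second is spanned by the monomials of $A_{k+2}\otimes A_l$, which we label by their exponents $(i,i')$ of $y_1$ and $y_2$.

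Suppose that $i\leq k+1$ and $i'\geq1$, and choose $e\in\{0,1\}$ such that $0\leq i-e\leq k$. Move the factor $x^{2-e}y^e$ from the first point to the second, and then move $x^{1-e}y^{e+1}$ back. This shows that $(i,i')$ and $(i+1,i'-1)$ are equal in the quotient. Each weight thus occurs at most once. The top weight is spanned by $x_1^{k+2}x_2^l=-x_1^kx_2^{l+2}$.
\end{proof}

\begin{thm}\label{small}
For $n\leq3$, we have $\cD\simeq\cG$. For $n=4,5,6$, the nonzero multiplicities of the excess are the following.
\[
\begin{array}{c|c|ccc}
(\la,\mu)&(\emptyset,4)&(1,4)&(\emptyset,41)&(\emptyset,5)\\ \hline
\dim\cK_{\la,\mu}&1&3&4&2\\
\dim\cV^{\la,\mu}&1&5&4&1
\end{array}
\]
\[
\begin{array}{c|cccccccc}
(\la,\mu)&(2,4)&(11,4)&(1,41)&(\emptyset,42)&(\emptyset,411)&(1,5)&(\emptyset,51)&(\emptyset,6)\\ \hline
\dim\cK_{\la,\mu}&6&10&20&10&15&12&15&3\\
\dim\cV^{\la,\mu}&15&15&24&9&10&6&5&1
\end{array}
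\]
Hence $\cD$ has dimension $9^4+1$ for $B_4$, $11^5+33$ for $B_5$, and $13^6+1110$ for $B_6$.
\end{thm}

\begin{proof}
The pairs with $\mu_1\leq3$ are covered by Theorem \ref{main}, and the pairs $(\emptyset,(n))$ by Theorem \ref{chi}. For the others, $\mu_1$ is $4$ or $5$. Denote $\bar\mu$ the partition obtained by deleting the first row of $\mu$.

\emph{Upper bounds.} Only $\Theta_4$ and $\Theta_5$ contribute to $\cT_{\la,\mu}$, and these do not change when we restrict from $\Sigma$ to the zero section $\PP^1$. Thus, by (\ref{schurweyl}) and (\ref{split}),
\[
\cT_{\la,\mu}=\Sch_\la A(2)\otimes H^1\big(\PP^1,(\Sch_\mu\cN)(2)\big),\qquad\text{where}\quad\cN:=\cO(-1)\,\ell\oplus A(3)\otimes\cO .
\]
Here $\cN$ is a subsheaf of $A(1)\otimes\cO$. The operator $p_a$ acts as the derivation induced by multiplication by $a(z')$, which sends $\cN$ into $A(3)\otimes\cO$.

Suppose that $\mu_1=4$. The part of $\Sch_\mu\cN$ in which $\ell$ occurs at most three times is stable under the $p_a$'s, and does not contribute to $H^1$. The quotient by this part is $\cO(-4)\otimes\Sch_{\bar\mu}A(3)$. Hence
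\[
\cT_{\la,\mu}\simeq\Sch_\la A(2)\otimes\Sch_{\bar\mu}A(3),
\]
with the natural action of the $p_a$'s. For $n=5$, the quotient by the $p_a$'s is $A_2$ or $A_3$. For $n=6$, Lemma \ref{twopoints} applies, and its copy of $A_{k+l+2}$ is antisymmetric when $k=l$. In the order of the table, we get the bounds $6$, $3+7$, $12+8$, $10$ and $6+9$.

To treat $\mu_1=5$, consider
\[
\Omega:=H^1\big(\PP^1,(\Sym^5\cN)(2)\big)=\Theta_5\,\ell^5\ \oplus\ \Theta_4\,\ell^4A(3).
\]
Identify $\Theta_4$ with $\CC$. Then $p_a$ acts by multiplication on $A(3)$, and for $\theta\in\Theta_5$ we have
\[
p_a(\theta\,\ell^5)=5\,\ell^4\ a(z')\,\big((\theta x)\,y'-(\theta y)\,x'\big).
\]
The map $\theta\mapsto5((\theta x)y'-(\theta y)x')$ is an isomorphism of $\Theta_5$ onto $A_1$. Therefore $\Omega\simeq A(1)$, with $p_a$ acting as multiplication by $a$.

Now $\cT_{1,5}=\Omega\otimes A(2)$. Also, $\Sch_{51}\cN$ is the cokernel of the coproduct $\Sym^6\cN\to\Sym^5\cN\otimes\cN$. The subsheaf $\Sym^5\cN\otimes A(3)$ maps onto it, since for a monomial $m$ the tensor $m\otimes\ell$ is congruent, modulo this subsheaf, to a multiple of the coproduct of $m\ell$. So $\cT_{\emptyset,51}$ is a quotient of $\Omega\otimes A(3)$. Lemma \ref{twopoints} gives the bounds $12$ and $15$.

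\emph{Lower bounds.} Use the notation of Section \ref{isotypic}, with $j=\mu_1$ and $L=\{t_1,\ldots,t_j\}$ the first row of $\mu$. There are at most two indices outside $L$, so the columns of $t_{j-1}$ and $t_j$ have a single cell. Put the $t_c$'s in distinct blocks, and put the other indices in the blocks of $t_{j-1}$ or $t_j$. The only image of $L$ under the column group that meets every block is then $L$ itself. Let $g$ be a polynomial of parity $\eps$ in the points outside $L$, symmetric in the rows and antisymmetric in the columns of $(\la,\bar\mu)$. By Lemma \ref{evaluation},
\begin{equation}\label{detect}
\Lambda_b\big(\mathsf b\,[\theta_{b'},L,g]\big)\ \text{is a fixed nonzero multiple of $\overline g$ if $b=b'$, and is $0$ otherwise.}
\end{equation}

First, let $g$ have degree $2$ or $3$ in each point, and put the indices outside $L$ in distinct blocks. Then $\overline g$ is the product of $\prod_{l\notin L}u_l$, which is nonzero in $C$, with the value of $g$ at the corresponding points $(1,\alpha_c)$. As the $\alpha_c$'s vary, these values detect every nonzero $g$. By (\ref{young}), the upper bounds are therefore attained in the lowest degree. This settles $n=5$.

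Next, let $n=6$ and $\mu_1=4$, with $L=\{1,2,3,4\}$. Take $g=x_5^kx_6^l(x_5^2-x_6^2)$, where $k,l\in\{2,3\}$, and put $5$ and $6$ in the same block. Then $\overline g=u_5u_6(u_5-u_6)$, which is nonzero in the coinvariant space of $S_3$. By (\ref{detect}) and $SL_2$-equivariance, the copy of $A_{k+l+2}$ survives in $\cK$.

Finally, let $n=6$ and $\mu_1=5$. Set $k=2$ for $(1,5)$, and $k=3$ for $(\emptyset,51)$. We have found $2(k+1)$ dimensions in the lowest degree, $k+7$, and we need $k+4$ more. Consider
\[
v:=\sum_{i=1}^5\ \big[\,x^{-1}y^{-1},\ \{1,\ldots,5\}\setminus\{i\},\ x_i^3x_6^k\,\big].
\]
It has degree $k+9$, it is fixed by $S_5$, and it is a highest weight vector of weight $k+3$ for $SL_2$, unless it is zero. With the blocks $\{1\},\{2\},\{3\},\{4,5,6\}$, we get
\[
\Lambda_1(v)=(u_4+u_5)\,u_6=-u_6^2 .
\]
In the coinvariant space of $S_3$, this element is nonzero and not invariant. For $k=2$, it follows that $v$ is a nonzero element of the isotypic component $(1,5)$. For $k=3$, it follows that $v$ is not fixed by $S_6$, so that its projection to the component $(\emptyset,51)$ is nonzero. In both cases we obtain a copy of $A_{k+3}$, as required.
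\end{proof}

All the entries of Theorem \ref{small} with $\mu_1\leq5$ agree with the expression
\[
s_{\la'}(1^{n-2})\,\Big(s_{\mu'/1^4}(1^{n-1})-2\,s_{\mu'/1^5}(1^{n-1})\Big).
\]
We have not proved that it gives $\dim\cK_{\la,\mu}$ for $\mu_1\leq5$ and all $n$, and we leave this as a question. Corollary \ref{growth} shows that no expression of this kind can cover all $\mu$.

\end{document}
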